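\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rs}{r^\star}
\newcommand{\Xs}{X^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\minimize}{minimize}

\begin{document}
\title{Benign Low-rank Factorization with Search Rank\\ Linear in the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Burer--Monteiro factorization of two convex problems: minimizing a loss over positive semi-definite matrices, and minimizing a loss plus the nuclear norm. Let $\rs$ be the rank of the solution, $r\ge\rs$ the search rank and $\kappa$ the restricted condition number of the loss. Li, Zhu and Tang showed that every non-optimal critical point is a strict saddle if $\kappa\le1.5$. Later work found the sharp threshold $\kappa<1+2\sqrt{r/\rs}$. We pass this threshold by adding an explicit $C^2$ penalty on the $r\times r$ Gram matrix of the factors. The penalty does not move the solution, and it gives the same conclusion whenever $\kappa<1+2r/\rs$. The search rank needed thus falls from $(\kappa-1)^2\rs/4$ to $(\kappa-1)\rs/2$. This is optimal up to a factor of two among all continuous penalties that are bounded below and chosen independently of the loss. For the unpenalized factorizations, we also determine the best constant in the bound on the negative curvature at the saddles.
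\end{abstract}

\section{Introduction}

Many estimation problems with a low-rank matrix unknown lead to one of two convex programs:
\begin{align}
\text{symmetric case:}\quad&\minimize_{X\in\R^{n\times n},\ X\succeq0}\ f(X),\tag{$\mathcal P_0$}\label{P0}\\
\text{nonsymmetric case:}\quad&\minimize_{X\in\R^{n\times m}}\ f(X)+\lambda\|X\|_*,\qquad\lambda>0.\tag{$\mathcal P_1$}\label{P1}
\end{align}
When a solution $\Xs$ has small rank $\rs$, it is much cheaper to follow Burer and Monteiro~\cite{BM} and search over factors with $r\ge\rs$ columns:
\begin{align}
&\minimize_{U\in\R^{n\times r}}\ g(U)=f(UU^\top),\tag{$\mathcal F_0$}\label{F0}\\
&\minimize_{U\in\R^{n\times r},\,V\in\R^{m\times r}}\ g(U,V)=f(UV^\top)+\frac\lambda2\left(\|U\|_F^2+\|V\|_F^2\right).\tag{$\mathcal F_1$}\label{F1}
\end{align}
Whether local search can get trapped in these non-convex problems depends on the condition number $\kappa$ of $f$ on low-rank matrices. Li, Zhu and Tang~\cite{LZT} excluded traps for $\kappa\le1.5$. The exact requirement is now known to be $r>(\kappa-1)^2\rs/4$~\cite{Z22,OPY,MZ}. This is expensive: at $\kappa=200$ it asks for more than $9900\,\rs$ columns. We show that after a cheap modification of the objective, $100\,\rs$ columns suffice.

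\subsection{Our Approach: A Penalty That Vanishes at Low Rank}

To treat both cases together, write
\[
\begin{array}{llll}
\text{symmetric case:}&W=U,&X(W)=UU^\top,&M(W)=U^\top U,\\[2pt]
\text{nonsymmetric case:}&W=[U^\top\ V^\top]^\top,&X(W)=UV^\top,&M(W)=\tfrac12(U^\top U+V^\top V).
\end{array}
\]
We minimize
\[
g_h(W)=g(W)+h(M(W)),
\]
where $h\ge0$ is defined in~\eqref{eq:h}. The penalty shrinks the small eigenvalues of the Gram matrix $M(W)$ by an amount that adapts to its spectrum. It switches off when $M(W)$ has low rank, so the solution is still exactly $\Xs$. Its definition uses $r$ and bounds on the curvature of $f$, but not $\rs$. Evaluating it takes one $r\times r$ eigenvalue decomposition and the solution of one monotone scalar equation.

\subsection{An Enlightening Example}

The following configuration, which underlies the counterexamples of~\cite{Z22}, shows why shrinkage helps. Let the Hessian of $f$ have eigenvalues in $[\alpha,\beta]$, with $\kappa=\beta/\alpha$. Suppose that $\Xs=\sigma I_{\rs}\oplus0_r$ and $\nabla f(\Xs)=0$. Consider a critical point that misses $\Xs$ entirely:
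\[
X=0_{\rs}\oplus wI_r,\qquad \nabla f(X)=-(\gamma I_{\rs}\oplus aI_r).
\]
Here $a\ge0$ is the slope of the penalty in each eigenvalue. The Hessian bounds force (see Proposition~\ref{pro:two})
\[
r(a+\alpha w)(a+\beta w)\le\rs(\gamma-\alpha\sigma)(\beta\sigma-\gamma)\le\rs\frac{(\kappa-1)^2}{4\kappa}\gamma^2 .
\]
Turning a column of $U$ towards $\range(\Xs)$ gives negative curvature unless $\gamma\le a+\beta w$. So this point can be a trap only if
\[
\frac r{\rs}\le\frac{(\kappa-1)^2}{4\kappa}\cdot\frac{a+\beta w}{a+\alpha w}.
\]
The right side is $(\kappa-1)^2/4$ for $a=0$, but is below $\kappa/2$ for $a=\beta w$. The difficulty is that a steep penalty can create traps of its own. We need one that is steep here, flat at $\Xs$, and harmless at every other spectrum.

\subsection{Our Results}

Throughout, $\Xs$ is an optimal solution of~\eqref{P0} or~\eqref{P1} of rank $\rs$, with $1\le\rs\le r$. We assume that $f$ is $C^2$ and that, for some $0<\alpha\le\beta$,
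\begin{equation}
\alpha\|D\|_F^2\le[\nabla^2f(X)](D,D)\le\beta\|D\|_F^2\quad\text{whenever }\rank(X),\ \rank(D)\le r+\rs.\tag{$\mathcal C$}\label{C}
\end{equation}
We put $\kappa=\beta/\alpha$. In~\cite{LZT} these bounds are assumed up to ranks $2r$ and $4r$, respectively.

\begin{definition}[Benign landscape]
A critical point is a \emph{strict saddle} if the Hessian there has a negative eigenvalue. A $C^2$ function of $W$ is \emph{benign} if each of its critical points satisfies $X(W)=\Xs$ or is a strict saddle.
\end{definition}

\begin{theorem}[Informal statement of our results]\label{thm:informal}
The following hold for both~\eqref{P0} and~\eqref{P1} under~\eqref{C}.
\begin{enumerate}
\item[(i)] If $\kappa<1+2r/\rs$, then $g_h$ is benign. (For $\kappa\le3$ we take $h=0$.)
\item[(ii)] If $\kappa>1+2\frac r{\rs}\big(1+\sqrt{1-\rs/r}\big)$, then no penalty chosen independently of $f$ removes all spurious local minima.
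\item[(iii)] If $\kappa<1+2\sqrt{r/\rs}$, then every critical point of the unpenalized $g$ with $X(W)\ne\Xs$ satisfies
\[
\lambda_{\min}(\nabla^2g(W))\le-\Big(\alpha+\beta-(\beta-\alpha)\sqrt{1+\kappa\rs/r}\Big)\,\sigma_{\rs}(\Xs)
\]
in the symmetric case, and half of this bound in the nonsymmetric case. Both constants are optimal.
\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm:psd}--\ref{thm:lower} and Proposition~\ref{pro:sharp}. Parts (i) and (ii) meet at $\kappa=3$ when $r=\rs$. In general they place the best achievable threshold between $1+2r/\rs$ and $1+4r/\rs$. We do not close this gap.

\subsection{Stylized Applications}

\paragraph{Weighted PCA.} Let $f(X)=\frac12\sum_{ij}\Omega_{ij}^2(X_{ij}-\Xs_{ij})^2$ with $\Xs\succeq0$ and nonzero weights. Then~\eqref{C} holds at every rank with $\kappa=\max\Omega_{ij}^2/\min\Omega_{ij}^2$. Hence $g_h$ is benign for every $r\ge\rs$ with $r>(\kappa-1)\rs/2$.

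\paragraph{Matrix sensing.} Let $f(X)=\frac12\|\mathcal A(X)-y\|_2^2$, where $\mathcal A$ has restricted isometry constant $\delta$ at rank $r+\rs$. Take $\alpha=1-\delta$ and $\beta=1+\delta$. Then $g_h$ is benign if $\delta<1/(1+\rs/r)$. The sharp condition for $g$ is $\delta<1/(1+\sqrt{\rs/r})$~\cite{Z22,MZ}. Both conditions concern the same constant $\delta$, which may itself grow with $r$.

\subsection{Prior Arts and Inspirations}

\paragraph{Landscapes of the unpenalized factorizations.} Zhang~\cite{Z22} proved that $\kappa<1+2\sqrt{r/\rs}$ is the sharp condition for~\eqref{F0}, for smooth strongly convex losses and for matrix sensing. Ouyang, Pong and Yue~\cite{OPY} obtained the sharp condition for~\eqref{F1}. McRae and Zhang~\cite{MZ} gave sharp landscape and recovery guarantees under restricted strong convexity and smoothness. The qualitative content of Theorem~\ref{thm:informal}(iii) is therefore known, and our contribution there is the optimal curvature. For quadratic losses, Zhang~\cite{Z21} bounded the error of approximate second-order points. He also asked whether further regularization could make an additive overparameterization sufficient. For general losses and penalties independent of the loss, parts (i) and (ii) show that the multiplicative factor can be greatly reduced but not removed.

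We borrow two tools from this line of work. Reducing a two-point inequality for $\nabla f$ to a matching of singular values is the method of~\cite{OPY}. Escaping along the weakest column of the factor is a standard device; see, e.g.,~\cite{HLB}.

\paragraph{Algorithms with linear dependence on $\kappa$.} The idea that shrinkage can replace $\kappa^2$ by $\kappa$ comes from iterative thresholding. Liu and Barber~\cite{LB} showed that suitable thresholding operators need a rank inflation of only $2\kappa-1$ to match the best loss at the smaller rank, and they proved a lower bound over all such operators. Axiotis and Sviridenko~\cite{AS} obtained linear dependence by adapting a regularizer during the run. Those results analyze particular iterations, and they do not need a low-rank convex optimum. Ours concerns one fixed smooth function of the factors, so it applies to every method that finds second-order critical points.

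\paragraph{Unbiased penalties.} Our $h$ is a smoothed minimax concave penalty~\cite{MCP}, maximized over its scale. Without smoothing, and for an integer rank parameter, it is the quadratic envelope of a rank constraint~\cite{OCB,CGO}. Equivalently, it is a multiple of the squared $k$-support norm~\cite{AFS} of the spectrum minus its squared Euclidean norm. Concave penalties have been used in factored form in~\cite{VOH}. The guarantees in~\cite{OCB,CGO,VOH} certify low-rank stationary points under additional conditions, such as a separation of singular values. We classify all critical points of the factored problem, with no condition on the spectrum of $\Xs$.

\subsection{Notations}

The spectral, nuclear and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$. In the symmetric case, $f$ and its derivatives are taken on the space of symmetric matrices, and we set $\lambda=0$. The singular values of $\Xs$ are $\sigma_1\ge\dots\ge\sigma_{\rs}>0$, and $\sigma_j=0$ for $j>\rs$. The eigenvalues of $M=M(W)$ are $x_1\ge\dots\ge x_r\ge0$. Its rank is $r'$, and $x_i=0$ for all $i>r'$. Scalar functions act on symmetric matrices through their eigenvalues, and $\mathbf e_i$ is a standard basis vector. We use the constants
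\[
\rho=\frac r{\rs},\qquad\nu=\frac{\kappa-1}2,\qquad b=\frac{2\alpha\beta}{\alpha+\beta},\qquad K=\frac{(\beta-\alpha)^2}{4\alpha\beta}=\frac{\nu^2}{2\nu+1},
\]
and the quadratic form
\begin{equation}\label{eq:Q}
Q(e,t):=(e+\alpha t)(e+\beta t)=(1+K)(e+bt)^2-Ke^2 .
\end{equation}

\section{Problem Formulation}

\subsection{The Penalty}

If $\kappa\le3$, then $\nu^2\le\nu$, so $\kappa<1+2\rho$ implies $\kappa<1+2\sqrt\rho$ and no penalty is needed. Suppose that $\kappa>3$, that is, $\nu>1$. Put $N=r/\nu$. Fix $\varepsilon\in(0,1-1/\nu]$ so small that, with $\omega=1+\varepsilon^2/3$,
\[
k:=N/\omega>\lceil N\rceil-1 .
\]
Then $k$ is not an integer, $0<k<N<r$, and
\begin{equation}\label{eq:k}
\kappa<1+2\rho\iff\rs<N\iff\rs<k .
\end{equation}
Define the $C^1$ function
\[
\mu(z)=\begin{cases}1-z,&z\le1-\varepsilon,\\ (1+\varepsilon-z)^2/(4\varepsilon),&|z-1|\le\varepsilon,\\ 0,&z\ge1+\varepsilon,\end{cases}
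\]
and let $\phi(z)=\int_0^z\mu$ and $\psi(z)=2\phi(z)-z\mu(z)$. The penalty is
\begin{equation}\label{eq:h}
h(M)=\sup_{s>0}\ bs^2\Big(\tr\phi(M/s)-\frac N2\Big),\qquad M\succeq0 .
\end{equation}
The next two results are proved in Appendix~\ref{app:penalty}.

\begin{lemma}\label{lem:profile}
On $[0,\infty)$ the following hold.
\begin{enumerate}
\item[(a)] $\mu$ is nonincreasing and $1$-Lipschitz, $0\le\mu\le1$, and $\mu(z)+z\ge1$.
\item[(b)] $\psi(z)=z$ on $[0,1-\varepsilon]$, $0<\psi'\le1$ on $[0,1+\varepsilon)$, and $\psi=2\phi=\omega$ on $[1+\varepsilon,\infty)$.
\item[(c)] $\mu+\psi/\omega\le1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pro:penalty}
The function $W\mapsto h(M(W))$ is nonnegative and $C^2$. If $r'<k$, then its value, gradient and Hessian vanish at $W$. If $r'>k$, then there is a unique $s>0$ with
\begin{equation}\label{eq:s}
\sum_{i=1}^r\psi(x_i/s)=N,
\end{equation}
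and $h$ extends to a $C^2$ function near $M$ with $\nabla h(M)=bs\,\mu(M/s)$.
\end{proposition}

Accordingly, we define the \emph{shrinkages} $a_1,\dots,a_r\ge0$ at $W$ by
\begin{equation}\label{eq:a}
a_i=\begin{cases}bs\,\mu(x_i/s)&\text{if the objective is $g_h$ and $r'>k$},\\ 0&\text{if the objective is $g_h$ and $r'<k$, or if the objective is $g$}.\end{cases}
\end{equation}

\subsection{Consequences of the Restricted Well-conditionedness Assumption}

\begin{proposition}\label{pro:two}
Assume~\eqref{C} and let $\rank(X)\le r$. Let $P_1,P_2$ be the orthogonal projectors onto $T_1=\range(X)+\range(\Xs)$ and $T_2=\range(X^\top)+\range(X^{\star\top})$. Put $E=X-\Xs$ and $\Delta=P_1(\nabla f(X)-\nabla f(\Xs))P_2$. Then
\begin{align}
\ip{\nabla f(X)-\nabla f(\Xs)}{E}&\ge\alpha\|E\|_F^2,\label{eq:mono}\\
\ip{\alpha E-\Delta}{\beta E-\Delta}&\le0.\label{eq:two}
\end{align}
\end{proposition}

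\begin{proof}
Let $\mathcal L$ be the space of matrices $Y$ with $Y=P_1YP_2$, taken symmetric in the symmetric case. It contains $X$ and $\Xs$, and its members have rank at most $r+\rs$. The compression $\mathcal H$ of $\int_0^1\nabla^2f(\Xs+tE)\,dt$ to $\mathcal L$ is therefore self-adjoint with spectrum in $[\alpha,\beta]$. Since $\Delta=\mathcal HE$, the claims follow from $\mathcal H\succeq\alpha I$ and $(\alpha I-\mathcal H)(\beta I-\mathcal H)\preceq0$.
\end{proof}

\section{Understanding the Factored Landscapes for PSD Matrices}

\subsection{Transforming the Landscape for PSD Matrices}

Our curvature constants are
\[
\tau_0=\frac12\Big(\alpha+\beta-(\beta-\alpha)\sqrt{1+\kappa/\rho}\Big),\qquad\tau_1=\Big(1-\sqrt{\rs/k}\Big)\alpha .
\]
Squaring shows that $\tau_0>0$ exactly when $\kappa<1+2\sqrt\rho$. By~\eqref{eq:k}, $\tau_1>0$ exactly when $\kappa<1+2\rho$.

\begin{theorem}[PSD matrices]\label{thm:psd}
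Let $\Xs$ solve~\eqref{P0}, with $1\le\rs\le r$, and assume~\eqref{C}.
\begin{enumerate}
\item[(a)] If $3<\kappa<1+2r/\rs$, then every critical point $U$ of $g_h$ satisfies
\[
UU^\top=\Xs\qquad\text{or}\qquad\lambda_{\min}(\nabla^2g_h(U))\le-2\tau_1\sigma_{\rs}.
\]
\item[(b)] If $\kappa<1+2\sqrt{r/\rs}$, then every critical point $U$ of $g$ satisfies
\[
UU^\top=\Xs\qquad\text{or}\qquad\lambda_{\min}(\nabla^2g(U))\le-2\tau_0\sigma_{\rs}.
\]
\end{enumerate}
\end{theorem}

In (a), the points with $UU^\top=\Xs$ are global minimizers of $g_h$, because $h\ge0$ and $h$ vanishes at rank $\rs<k$. In (b), the hypothesis $\kappa\le1.5$ of~\cite{LZT} gives $2\tau_0\ge1.7\alpha$, against the constants $0.19\alpha$ and $0.24\alpha$ obtained there. For $r>\rs$, the bound in~\cite{LZT} also deteriorates with the smallest nonzero singular value of $U$. Ours does not.

\subsection{Proof Idea: Coupling the Two Spectra}

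At a critical point, $X=UU^\top$ commutes with $\nabla f(X)$. Likewise $\Xs$ commutes with $\nabla f(\Xs)$. Inequality~\eqref{eq:two} then depends only on four lists of eigenvalues and on the overlaps of two orthonormal bases. The following definition records this information in a form that also covers the nonsymmetric case.

\begin{definition}[Coupling]\label{def:coupling}
A \emph{coupling at level $\gamma\in\R$} for $W$ consists of an integer $d\ge\max\{r',\rs\}$, a doubly stochastic $d\times d$ matrix $\pi$ and vectors $e,e^\star\in\R^d$ such that
\[
e_i=a_i\ \ (i\le r'),\qquad e_i\le\gamma\ \ (i>r'),\qquad e_j^\star=0\ \ (j\le\rs),\qquad e^\star_j\le0\ \ (j>\rs),
\]
and
\begin{equation}\label{eq:coupling}
\sum_{i,j=1}^d\pi_{ij}\,Q(e_i-e_j^\star,\ x_i-\sigma_j)\le0 .
\end{equation}
Its \emph{missed mass} is $\ell=\sum_{i>r',\,j\le\rs}\pi_{ij}\in[0,\rs]$.
\end{definition}

The level $\gamma$ will be the largest eigenvalue of $-\nabla f(X)$ outside $\range(U)$. Turning the weakest column of $U$ towards the corresponding eigenvector has curvature at most $-2(\gamma-a_r-\beta x_r)$. So we need a lower bound on $\gamma-a_r-\beta x_r$.

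\subsection{A Formal Proof of Theorem~\ref{thm:psd}}

\paragraph{Supporting Lemmas.} The first lemma is the main estimate and treats points where the penalty is active. The second treats all other points. Both are proved in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:active}
Suppose that the objective is $g_h$ and $\rs<k<r'$. If $W$ has a coupling at level $\gamma$, then $\gamma-a_r-\beta x_r\ge\tau_1\sigma_{\rs}$.
\end{lemma}

\begin{lemma}\label{lem:inactive}
Suppose that $a=0$ and that $W$ has a coupling at level $\gamma$ with $\ell>0$. Then $\gamma\ge\alpha\sigma_{\rs}$. If $\tau_0>0$, then also $\gamma-\beta x_r\ge\tau_0\sigma_{\rs}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Let $U$ be a critical point with $X=UU^\top\ne\Xs$. Both objectives are invariant under $U\mapsto UO$ for orthogonal $O$, so we may assume $M=\diag(x_1,\dots,x_r)$. The columns of $U$ are then $u_i=\sqrt{x_i}\,p_i$ for $i\le r'$, with orthonormal $p_i$, and $u_i=0$ for $i>r'$. Put $G=\nabla f(X)$ and $S=\nabla f(\Xs)$. The first-order conditions for the factored and the convex problem are
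\[
GU+U\diag(a)=0,\qquad S\succeq0,\qquad S\Xs=0 .
\]
Hence $-G=\sum_{i\le r'}a_ip_ip_i^\top+G_\perp$, where $G_\perp$ is symmetric and $G_\perp U=0$. Let $\gamma=\lambda_{\max}(G_\perp)$.

\emph{Building a coupling.} Compress $X,\Xs,G,S$ to $T_1$, and let $d=\dim T_1$. Extend $p_1,\dots,p_{r'}$ to an orthonormal basis $(p_i)$ of $T_1$ that diagonalizes $X$ and the compression of $-G$. Call the eigenvalues of the latter $e_i$. Similarly, choose an orthonormal basis $(p_j^\star)$ in which $\Xs$ has eigenvalues $\sigma_j$ and the compression of $-S$ has eigenvalues $e_j^\star$. These numbers satisfy the constraints of Definition~\ref{def:coupling}, and $\pi_{ij}=\ip{p_i}{p_j^\star}^2$ is doubly stochastic. For $t\in\{\alpha,\beta\}$,
\[
p_i^\top(tE-\Delta)p_j^\star=\big(e_i-e_j^\star+t(x_i-\sigma_j)\big)\ip{p_i}{p_j^\star}.
\]
So~\eqref{eq:two} is exactly~\eqref{eq:coupling}.

\emph{If $a=0$, then $\ell>0$.} Otherwise $\range(\Xs)\subseteq\range(X)$ and $GX=0$, so $\ip GE=0$. Also $\ip SE=\ip SX\ge0$. Now~\eqref{eq:mono} gives $E=0$, a contradiction.

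\emph{Bounding the level.} We claim that
\begin{equation}\label{eq:gap}
\gamma-a_r-\beta x_r\ge\tau\sigma_{\rs}>0,
\end{equation}
with $\tau=\tau_1$ in (a) and $\tau=\tau_0$ in (b). In (b) this is Lemma~\ref{lem:inactive}. In (a) with $r'>k$ it is Lemma~\ref{lem:active}, by~\eqref{eq:k}. In (a) with $r'<k$ we have $a=0$ and $x_r=0$, and Lemma~\ref{lem:inactive} gives $\gamma\ge\alpha\sigma_{\rs}\ge\tau_1\sigma_{\rs}$.

\emph{The escape direction.} Since $\gamma>0$, a unit eigenvector $v$ of $G_\perp$ for $\gamma$ is orthogonal to $\range(U)$. Take $D=v\mathbf e_r^\top$, so that $\|D\|_F=1$ and $M(U+tD)=M+t^2\mathbf e_r\mathbf e_r^\top$. By~\eqref{C}, the second derivative of the objective along $D$ is
\[
2v^\top Gv+[\nabla^2f(X)](vu_r^\top+u_rv^\top,\ vu_r^\top+u_rv^\top)+2a_r\le-2\gamma+2\beta x_r+2a_r .
\]
By~\eqref{eq:gap}, this is at most $-2\tau\sigma_{\rs}$.
\end{proof}

\section{Understanding the Factored Landscapes for General Non-square Matrices}

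\subsection{Transforming the Landscape for General Non-square Matrices}

\begin{theorem}[Non-square matrices]\label{thm:rect}
Let $\Xs$ solve~\eqref{P1}, with $1\le\rs\le r$, and assume~\eqref{C}.
\begin{enumerate}
\item[(a)] If $3<\kappa<1+2r/\rs$, then every critical point $(U,V)$ of $g_h$ satisfies
\[
UV^\top=\Xs\qquad\text{or}\qquad\lambda_{\min}(\nabla^2g_h(U,V))\le-\tau_1\sigma_{\rs}.
\]
\item[(b)] If $\kappa<1+2\sqrt{r/\rs}$, then every critical point $(U,V)$ of $g$ satisfies
\[
UV^\top=\Xs\qquad\text{or}\qquad\lambda_{\min}(\nabla^2g(U,V))\le-\tau_0\sigma_{\rs}.
\]
\end{enumerate}
\end{theorem}

For $\kappa\le1.5$ we have $\tau_0\ge0.85\alpha$, against $0.099\alpha$ and $0.12\alpha$ in~\cite{LZT}.

\subsection{Characterizing the Critical Points}

Critical points of $g$ are balanced~\cite{LZT}, and the penalty preserves this. As before we may assume $M=\diag(x_1,\dots,x_r)$. Put $X=UV^\top$, $G=\nabla f(X)$ and $\Lambda=\lambda I+\diag(a)\succ0$. A critical point satisfies
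\[
GV=-U\Lambda,\qquad G^\top U=-V\Lambda .
\]
Computing $U^\top GV$ in two ways gives $U^\top U\Lambda=\Lambda V^\top V$. Adding the transposed identity shows that $B=U^\top U-V^\top V$ satisfies $B\Lambda+\Lambda B=0$. Hence $B=0$, and $U^\top U=V^\top V=M$. In particular, under the hypotheses of Theorem~\ref{thm:rect}, a critical point with $X=\Xs$ attains the optimal value of~\eqref{P1} and is a global minimizer.

The nonzero columns of $U$ and $V$ are $\sqrt{x_i}\,p_i$ and $\sqrt{x_i}\,q_i$ for $i\le r'$, with orthonormal families $(p_i)$ and $(q_i)$. Therefore
\begin{equation}\label{eq:G}
X=\sum_{i\le r'}x_ip_iq_i^\top,\qquad-G=\sum_{i\le r'}(\lambda+a_i)p_iq_i^\top+G_\perp,\qquad U^\top G_\perp=0,\quad G_\perp V=0 .
\end{equation}
For $S=\nabla f(\Xs)$, the optimality condition $-S\in\lambda\,\partial\|\Xs\|_*$ reads
\begin{equation}\label{eq:S}
\Xs=\sum_{j\le\rs}\sigma_jp_j^\star q_j^{\star\top},\qquad-S=\lambda\sum_{j\le\rs}p_j^\star q_j^{\star\top}+S_\perp,\qquad\|S_\perp\|\le\lambda,
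\end{equation}
where $X^{\star\top}S_\perp=0$ and $S_\perp X^{\star\top}=0$.

\subsection{A Formal Proof of Theorem~\ref{thm:rect}}

\begin{proof}
Let $(U,V)$ be a critical point with $X\ne\Xs$, and put $\gamma=\|G_\perp\|-\lambda$.

\emph{Building a coupling.} Compress $X,\Xs,G,S$ by $Y\mapsto P_1YP_2$ and write them in orthonormal bases of $T_1$ and $T_2$. Pad with zero rows or columns to obtain $d\times d$ matrices. This preserves~\eqref{eq:two} and the decompositions~\eqref{eq:G}--\eqref{eq:S}, and it does not increase $\|G_\perp\|$ or $\|S_\perp\|$. Complete $(p_i),(q_i)$ to orthonormal bases of $\R^d$ by singular vectors of the compressed $G_\perp$. Complete $(p_j^\star),(q_j^\star)$ in the same way using $S_\perp$. Write the corresponding singular values of the compressed $-G$ and $-S$ as $\lambda+e_i$ and $\lambda+e_j^\star$. Then $e$ and $e^\star$ satisfy the constraints of Definition~\ref{def:coupling}. For $t\in\{\alpha,\beta\}$,
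\[
tE-\Delta=\sum_i\xi_i^t\,p_iq_i^\top-\sum_j\eta_j^t\,p_j^\star q_j^{\star\top},\qquad\xi_i^t=\lambda+e_i+tx_i\ge0,\quad\eta_j^t=\lambda+e_j^\star+t\sigma_j\ge0 .
\]
The matrix $\pi_{ij}=\frac12\big(\ip{p_i}{p_j^\star}^2+\ip{q_i}{q_j^\star}^2\big)$ is doubly stochastic, and $\pi_{ij}\ge\ip{p_i}{p_j^\star}\ip{q_i}{q_j^\star}$. So~\eqref{eq:two} gives
\begin{align*}
0&\ge\sum_i\xi_i^\alpha\xi_i^\beta+\sum_j\eta_j^\alpha\eta_j^\beta-\sum_{i,j}\big(\xi_i^\alpha\eta_j^\beta+\xi_i^\beta\eta_j^\alpha\big)\ip{p_i}{p_j^\star}\ip{q_i}{q_j^\star}\\
&\ge\sum_{i,j}\pi_{ij}(\xi_i^\alpha-\eta_j^\alpha)(\xi_i^\beta-\eta_j^\beta),
\end{align*}
which is~\eqref{eq:coupling}.

\emph{If $a=0$, then $\ell>0$.} Otherwise $\range(\Xs)\subseteq\range(X)$, so $\ip{G_\perp}{\Xs}=0$. Then~\eqref{eq:G} and~\eqref{eq:S} give
\[
\ip GE\le\lambda\big(\|\Xs\|_*-\|X\|_*\big)\le\ip SE,
\]
and~\eqref{eq:mono} forces $E=0$, a contradiction.

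\emph{The escape direction.} Lemmas~\ref{lem:active} and~\ref{lem:inactive} now give~\eqref{eq:gap}, by the same three cases as before. Let $u,v$ be unit vectors with $u^\top G_\perp v=\|G_\perp\|>0$. They are orthogonal to $\range(U)$ and $\range(V)$, respectively. Take the unit direction $D$ with blocks $D_U=u\mathbf e_r^\top/\sqrt2$ and $D_V=v\mathbf e_r^\top/\sqrt2$. Then $M(W+tD)=M+\frac{t^2}2\mathbf e_r\mathbf e_r^\top$. The matrix $Y=D_UV^\top+UD_V^\top$ has rank at most $2$ and $\|Y\|_F^2=x_r$. The second derivative of the objective along $D$ is therefore
\[
u^\top Gv+[\nabla^2f(X)](Y,Y)+\lambda+a_r\le-\gamma+\beta x_r+a_r\le-\tau\sigma_{\rs}.\qedhere
\]
\end{proof}

\section{Understanding the Limits of the Factored Approach}

This section treats both cases at once, with $\lambda=0$ in the symmetric one. We assume that the matrix dimensions are at least $d:=r+\rs$. A loss is \emph{admissible} if it is $C^\infty$, its Hessian has spectrum in $[\alpha,\beta]$ everywhere, and the solution of the convex program has rank $\rs$. Our examples come from a converse to Proposition~\ref{pro:two}, proved in Appendix~\ref{app:interp}.

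\begin{lemma}\label{lem:interp}
Let $X_0,\Xs,G,S$ be matrices, symmetric in the symmetric case. Put $E=X_0-\Xs$ and $\Delta=G-S$, and suppose that $\Xi:=\ip{\alpha E-\Delta}{\beta E-\Delta}<0$. Then $X_0\neq\Xs$, and there is a $C^\infty$ function $f$, with Hessian spectrum in $[\alpha,\beta]$ everywhere, such that $\nabla f(\Xs)=S$ and
\[
f(Y)=\ip G{Y-X_0}+\frac\beta2\|Y-X_0\|_F^2\qquad\text{for all $Y$ near $X_0$}.
\]
\end{lemma}

\subsection{A Lower Bound for Every Penalty}

\begin{theorem}[Limits of penalization]\label{thm:lower}
Suppose that $\kappa>1+2\rho+2\sqrt{\rho^2-\rho}$. Let $R$ be any continuous function of $W$ that is bounded below. Then there is an admissible loss for which $g+R$ has a local minimizer $W_0$ with $X(W_0)\ne\Xs$.
\end{theorem}

No symmetry or smoothness of $R$ is assumed, and $R$ may depend on $\alpha,\beta,\lambda,r,\rs$ and the dimensions. For $\kappa>3$, the theorem says that every such penalty needs
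\[
r\ge\frac{(\kappa-1)^2}{4(\kappa-2)}\,\rs>\frac{\kappa-1}4\,\rs,
\]
whereas ours succeeds when $r>\frac{\kappa-1}2\rs$.

\begin{proof}
The hypothesis says $\nu>\rho+\sqrt{\rho^2-\rho}$. Hence $\nu>1$ and
\begin{equation}\label{eq:lowerhyp}
r(2\nu-1)<\rs\nu^2 .
\end{equation}

\emph{Choosing the point.} The function
\[
\Gamma(W)=\frac\beta2\|X(W)\|_F^2-(1+\lambda)\|X(W)\|_*+\frac\lambda2\|W\|_F^2+R(W)
\]
is continuous and coercive in both cases. Let $W_0$ be a global minimizer. Write $X_0=X(W_0)=\sum_{i\le r}w_ip_iq_i^\top$ with $0\le w_1\le\dots\le w_r$. Extend $(p_i)$ and $(q_i)$ to orthonormal families of size $d$, with $p_i=q_i$ in the symmetric case. For $y\in\R^d$, write $[y]=\sum_iy_ip_iq_i^\top$.

\emph{Choosing the loss.} Put $\zeta_i=1-\beta w_i$ for $i\le r$, so that $\zeta_1\ge\dots\ge\zeta_r$, and put $\theta_0=1-1/\nu>0$. Define $c,y\in\R^d$ as follows. Let $c_i=1$ for $i\le r$, and $y_i=0$ for $\rs<i\le r$. For each $i\le\rs$, let
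\[
(y_i,\ c_{r+i},\ y_{r+i})=\begin{cases}(w_i+\zeta_i/b,\ 0,\ 0)&\text{if }\zeta_i>\theta_0,\\ (0,\ 1,\ 1/b)&\text{if }\zeta_i\le\theta_0.\end{cases}
\]
Then $y\ge0$ has exactly $\rs$ nonzero entries. Set $\Xs=[y]$, $S=-\lambda[\mathbf1]$ and $G=\beta X_0-[c+\lambda\mathbf1]$. In the notation of Lemma~\ref{lem:interp},
\[
\Xi=\sum_{i\le r}Q(\zeta_i,w_i-y_i)+\sum_{i>r}Q(c_i,-y_i).
\]
Let $A(\theta)=(1+2\nu\theta)/\kappa$. Direct substitution gives
\[
Q(\zeta_i,w_i)=A(\zeta_i),\qquad Q(e,-e/b)=-Ke^2,\qquad A(\theta_0)-K=-K\theta_0^2 .
\]
Put $\theta=\max\{\zeta_{\rs},\theta_0\}$. For $i\le\rs$, the indices $i$ and $r+i$ together contribute $-K\zeta_i^2$ if $\zeta_i>\theta_0$, and $A(\zeta_i)-K\le-K\theta_0^2$ otherwise. Either way the contribution is at most $-K\max\{\zeta_i,\theta_0\}^2\le-K\theta^2$. Each index $\rs<i\le r$ contributes $A(\zeta_i)\le A(\theta)\le(\theta/\theta_0)^2A(\theta_0)$. By~\eqref{eq:lowerhyp},
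\[
\Xi\le\frac{\theta^2}{\theta_0^2}\Big((r-\rs)A(\theta_0)-\rs K\theta_0^2\Big)=\frac{\theta^2}{\theta_0^2}\cdot\frac{r(2\nu-1)-\rs\nu^2}{\kappa}<0 .
\]
Let $f$ be given by Lemma~\ref{lem:interp}. It is strongly convex and $\nabla f(\Xs)=-\lambda[\mathbf1]$, so $\Xs$ is the unique solution of the convex program. Thus $f$ is admissible, and $X_0\ne\Xs$.

\emph{Local minimality.} Near $X_0$ we have $f(Y)=\frac\beta2\|Y\|_F^2-\ip{[c+\lambda\mathbf1]}Y+C$ for a constant $C$. Moreover $\ip{[c+\lambda\mathbf1]}Y\le(1+\lambda)\|Y\|_*$, with equality at $Y=X_0$. So for $W$ near $W_0$,
\[
g(W)+R(W)\ge\Gamma(W)+C\ge\Gamma(W_0)+C=g(W_0)+R(W_0).\qedhere
\]
\end{proof}

\subsection{Optimality of the Unpenalized Curvature Bound}

\begin{proposition}\label{pro:sharp}
Let $1<\kappa<1+2\sqrt\rho$. Part (b) of Theorems~\ref{thm:psd} and~\ref{thm:rect} fails for some admissible loss if $\tau_0$ is replaced by any $\tau>\tau_0$.
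\end{proposition}

\begin{proof}
The minimum of $\gamma-\beta w$ over the ellipse $\{(\gamma,w):\alpha\beta\rho w^2\le(\gamma-\alpha)(\beta-\gamma)\}$ equals $\tau_0$ and is attained with $w>0$. This is the equality case of~\eqref{eq:CS} below. Choose an interior point with $w>0$ and $\tau_0\le\gamma-\beta w<\tau$. Padding with zeros as needed, set
\[
\Xs=I_{\rs}\oplus0_r,\qquad X_0=0_{\rs}\oplus wI_r,\qquad S=-\lambda I_d,\qquad G=S-\gamma\Xs .
\]
Then $\Xi=\rs(\gamma-\alpha)(\gamma-\beta)+r\alpha\beta w^2<0$. Lemma~\ref{lem:interp} gives an admissible loss with solution $\Xs$, so $\sigma_{\rs}=1$. Factors of the form $\sqrt w\,[\mathbf e_{\rs+1},\dots,\mathbf e_d]$ give a critical point $W$ of $g$ with $X(W)=X_0$.

Let a prime denote the first $\rs$ rows of a matrix. In the symmetric case, keeping only the off-diagonal blocks in the second term,
\[
[\nabla^2g(W)](D,D)=2\ip G{DD^\top}+\beta\|DU^\top+UD^\top\|_F^2\ge-2(\gamma-\beta w)\|D'\|_F^2 .
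\]
In the nonsymmetric case, $\lambda\|D\|_F^2+2\ip S{D_UD_V^\top}\ge0$, and likewise
\[
[\nabla^2g(W)](D,D)\ge-2\gamma\ip{D_U'}{D_V'}+\beta w\big(\|D_U'\|_F^2+\|D_V'\|_F^2\big)\ge-(\gamma-\beta w)\|D\|_F^2 .
\]
So the smallest Hessian eigenvalue exceeds $-2\tau$ and $-\tau$, respectively.
\end{proof}

\section{Conclusion}

The plain Burer--Monteiro objective needs a search rank quadratic in the condition number. A smooth penalty on the Gram matrix reduces the requirement to $r>(\kappa-1)\rs/2$ without moving the solution, for both PSD and nuclear norm problems. No penalty independent of the loss can gain more than a further factor of two. The exact constant for $r>\rs$ remains open.

\appendix

\section{Proofs of Lemma~\ref{lem:profile} and Proposition~\ref{pro:penalty}}\label{app:penalty}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The function $\mu$ is convex, has slopes in $[-1,0]$ and has $1-z$ as a tangent line. This gives (a). Next, $\psi'=\mu-z\mu'$ equals $1$, $((1+\varepsilon)^2-z^2)/(4\varepsilon)$ and $0$ on the three pieces. Also $2\phi(1+\varepsilon)=(1-\varepsilon^2)+4\varepsilon^2/3=\omega$. This gives (b). Claim (c) is immediate on the first and last pieces. On the middle piece,
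\[
(\mu+\psi/\omega)'(z)=\frac{1+\varepsilon-z}{4\varepsilon}\Big(\frac{1+\varepsilon+z}\omega-2\Big).
\]
This can change sign only from negative to positive, so the maximum is attained at an endpoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:penalty}]
After rescaling $W$, it suffices to treat $H(W)=h(W^\top W)$. We use the Daleckii--Krein formula~\cite[Section~V.3]{Bh}. Since $\phi\in C^2(\R)$, the function $\tr\phi(\cdot)$ is $C^2$ on symmetric matrices, with gradient $\mu(\cdot)$. Its Hessian at $\diag(z)$ is $B\mapsto\sum_{ij}\mu[z_i,z_j]B_{ij}^2$, where $\mu[z,z']$ is the divided difference and $\mu[z,z]=\mu'(z)$.

Let $\Phi(M,s)$ be the expression maximized in~\eqref{eq:h}, and put $z_i=x_i/s$. Then $\Phi\to0$ as $s\to0$, so $h\ge0$. Also
\[
\partial_s\Phi=bs\Big(\sum_i\psi(z_i)-N\Big).
\]

\emph{Rank below $k$.} Here $\tr\phi(M/s)\le r'\omega/2<N/2$ for all $s$. So $H$ vanishes on the closed set $\mathcal Z=\{W:\rank(W)<k\}$.

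\emph{Rank above $k$.} As $s$ runs through $(0,\infty)$, the sum $\sum_i\psi(z_i)$ is nonincreasing and goes from $r'\omega>N$ to $0$. At a solution of~\eqref{eq:s}, some $z_i$ lies in $(0,1+\varepsilon)$, because $N/\omega$ is not an integer. Hence $\partial_s^2\Phi=-b\sum_iz_i\psi'(z_i)<0$ there. The solution is therefore unique and maximizes $\Phi$. By the implicit function theorem it is locally a $C^1$ function of $M$. Thus $\nabla h(M)=bs\,\mu(M/s)$, which is $C^1$. Since $\partial_s\nabla_M\Phi=b\psi'(M/s)$, at a diagonal $M$ we have
\begin{equation}\label{eq:hessh}
[\nabla^2h(M)](B,B)=b\sum_{i,j}\mu[z_i,z_j]B_{ij}^2+b\,\frac{\big(\sum_i\psi'(z_i)B_{ii}\big)^2}{\sum_iz_i\psi'(z_i)} .
\end{equation}

\emph{Smoothness across $\mathcal Z$.} Let $W\notin\mathcal Z$, and assume without loss of generality that $M$ is diagonal. Since $\psi(z)\le\min\{z,\omega\}$, equation~\eqref{eq:s} and the Eckart--Young theorem give
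\begin{equation}\label{eq:sbound}
s\le\frac{\sum_{i>\lfloor k\rfloor}x_i}{N-\omega\lfloor k\rfloor}=\frac{\operatorname{dist}(W,\mathcal Z)^2}{N-\omega\lfloor k\rfloor}.
\end{equation}
Clearly $0\le H(W)\le br\omega s^2/2$ and $\|\nabla H(W)\|_F\le2bs\|W\|_F$. For $\|D\|_F=1$ and $B=W^\top D+D^\top W$,
\[
[\nabla^2H(W)](D,D)=2\ip{\nabla h(M)}{D^\top D}+[\nabla^2h(M)](B,B),\qquad B_{ij}^2\le2s(z_i+z_j).
\]
For $z\ge z'\ge0$ we have $|\mu[z,z']|(z+z')\le8$. Indeed, for $z\le4$ this follows from the Lipschitz bound. For $z'\ge2$ the left side is zero. In the remaining case it is at most $(z+z')/(z-z')\le3$. So the first term of~\eqref{eq:hessh} is at most $16r^2bs$ in absolute value. By Cauchy--Schwarz, the second is at most $4bs\sum_i\psi'(z_i)\le4rbs$. Hence
\[
\|\nabla^2H(W)\|\le(2+4r+16r^2)\,bs .
\]
Now let $W_0\in\mathcal Z$. By~\eqref{eq:sbound}, $H(W)=O(\|W-W_0\|_F^4)$, so $\nabla H(W_0)=0$. Then $\nabla H(W)=O(\|W-W_0\|_F^2)$, so $\nabla^2H(W_0)=0$. Finally $\nabla^2H(W)=O(\|W-W_0\|_F^2)$, so the Hessian is continuous at $W_0$.
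\end{proof}

\section{Proofs of Lemmas~\ref{lem:active} and~\ref{lem:inactive}}\label{app:scalar}

Both proofs start from one inequality. Let $\theta\ge0$ satisfy $a_i+bx_i\ge\theta$ for all $i\le r'$. We bound $Q_{ij}:=Q(e_i-e_j^\star,x_i-\sigma_j)$ on four blocks, using~\eqref{eq:Q}.
\begin{itemize}
\item If $i\le r'$ and $j\le\rs$, then $Q_{ij}\ge-Ka_i^2$.
\item If $i\le r'$ and $j>\rs$, then $e_i-e_j^\star\ge a_i\ge0$, so $Q_{ij}\ge Q(a_i,x_i)\ge(1+K)\theta^2-Ka_i^2$.
\item If $i>r'$ and $j\le\rs$, then $Q_{ij}=-(e_i-\alpha\sigma_j)(\beta\sigma_j-e_i)$.
\item If $i>r'$ and $j>\rs$, then $Q_{ij}=(e_i-e_j^\star)^2\ge0$.
\end{itemize}
The first block has $\pi$-mass $\rs-\ell$, so the second has mass $r'-\rs+\ell$. Thus~\eqref{eq:coupling} yields
\begin{equation}\label{eq:master}
\Pi:=\sum_{i>r',\,j\le\rs}\pi_{ij}(e_i-\alpha\sigma_j)(\beta\sigma_j-e_i)\ \ge\ (1+K)(r'-\rs+\ell)\,\theta^2-K\sum_{i\le r'}a_i^2 .
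\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:active}]
Put $z_i=x_i/s$ and $t=z_r$. By~\eqref{eq:s}, $\psi(t)\le N/r=1/\nu\le1-\varepsilon$. Lemma~\ref{lem:profile}(b) then gives $0\le t\le1/\nu$, so $\mu(t)=1-t$. Since $\beta/b=1+\nu$,
\[
\gamma_0:=a_r+\beta x_r=bs(1+\nu t).
\]

\emph{Bounding $\Pi$ from below.} By Lemma~\ref{lem:profile}(a) we may take $\theta=bs$. By parts (a) and (c) of that lemma and by~\eqref{eq:s},
\[
\sum_{i\le r'}\mu(z_i)^2\le(1-t)\sum_{i\le r'}\big(1-\psi(z_i)/\omega\big)=(1-t)(r'-k).
\]
With $L=k-\rs+\ell\in(0,k]$, inequality~\eqref{eq:master} gives
\begin{equation}\label{eq:Pi}
\frac{\Pi}{(bs)^2}\ge(1+Kt)(r'-k)+(1+K)L .
\end{equation}
We claim that the right side is at least $KL(1+\nu t)^2$. If $r'<r$, then $t=0$ and this is clear. If $r'=r$, then $r'-k=\nu N-k\ge(\nu-1)L$, so it suffices to show that
\[
(1+Kt)(\nu-1)+1+K-K(1+\nu t)^2\ge0\qquad\text{for }0\le t\le1/\nu .
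\]
The left side is concave in $t$. At $t=0$ it equals $\nu$. At $t=1/\nu$ it equals $\nu-K(2\nu+1)/\nu=0$. This proves the claim, and so $\Pi\ge KL\gamma_0^2>0$.

\emph{Bounding $\Pi$ from above.} A product $(e_i-\alpha\sigma_j)(\beta\sigma_j-e_i)$ in $\Pi$ can be positive only if $e_i>\alpha\sigma_j$. In that case it is at most $Ke_i^2\le K\gamma^2$, by~\eqref{eq:Q}. Since $\Pi>0$, we get $\gamma>\alpha\sigma_{\rs}$ and $\Pi\le K\ell\gamma^2$.

\emph{Combining the two.} Since $\ell\le\rs<k$,
\[
\frac{\gamma_0^2}{\gamma^2}\le\frac{\ell}{k-\rs+\ell}\le\frac{\rs}k .
\]
Therefore $\gamma-\gamma_0\ge(1-\sqrt{\rs/k})\,\gamma\ge\tau_1\sigma_{\rs}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inactive}]
Take $\theta=bx_r$ in~\eqref{eq:master}, and note that $(1+K)b^2=\alpha\beta$. If $x_r>0$, then $r'=r$, and $r-\rs+\ell\ge\rho\ell$ because $\ell\le\rs$. So in every case $\Pi\ge\ell\,\alpha\beta\rho x_r^2$. Since $\ell>0$, there are $i>r'$ and $j\le\rs$ with
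\[
(e_i-\alpha\sigma_j)(\beta\sigma_j-e_i)\ge\alpha\beta\rho x_r^2\ge0 .
\]
In particular $\gamma\ge e_i\ge\alpha\sigma_j\ge\alpha\sigma_{\rs}$. With $u=\frac{\alpha+\beta}2\sigma_j-e_i$, the displayed inequality reads $u^2+\alpha\beta\rho x_r^2\le\big(\frac{\beta-\alpha}2\sigma_j\big)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
u+\beta x_r\le\sqrt{1+\kappa/\rho}\ \frac{\beta-\alpha}2\,\sigma_j .
\end{equation}
Hence $\gamma-\beta x_r\ge e_i-\beta x_r\ge\tau_0\sigma_j$, which is at least $\tau_0\sigma_{\rs}$ when $\tau_0>0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

Put $Z=\beta E-\Delta$. The hypothesis says $\|Z\|_F^2<(\beta-\alpha)\ip ZE$, so $Z\ne0$ and $E\ne0$. With $\widehat Z=Z/\|Z\|_F$ and $t_0=\ip{\widehat Z}E$, we have $0<\|Z\|_F<(\beta-\alpha)t_0$. Hence there is a $C^\infty$ function $\chi:\R\to\R$ that vanishes near $0$ and satisfies $0\le\chi''\le\beta-\alpha$ and $\chi'(t_0)=\|Z\|_F$. Define
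\[
f(Y)=\ip G{Y-X_0}+\frac\beta2\|Y-X_0\|_F^2-\chi\big(\ip{\widehat Z}{X_0-Y}\big).
\]
Its Hessian $\beta I-\chi''\,\widehat Z\otimes\widehat Z$ has spectrum in $[\alpha,\beta]$, and it has the required form near $X_0$. Finally $\nabla f(\Xs)=G-\beta E+Z=S$.\hfill$\square$

\end{document}
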